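\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{On the Discrete Faithful Representations of the Modular Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}
\maketitle

\begin{abstract}
We find all the discrete faithful representations of the modular group into the isometry group of $X=SL_3(\R)/SO(3)$ for which the order $2$ generator has a unique fixed point. They are detected by one trace, and they form exactly two components, each a closed half-space with Anosov interior. One of these is the Barbot component described by Schwartz. We then treat the other two kinds of involution. For projective involutions we classify the Anosov representations and show that they form the interior of the discrete faithful set. For hyperbolic polarities we show that the discrete faithful set has infinitely many components.
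\end{abstract}

\section{Introduction}

Let $\Gamma=\Z/2*\Z/3$ be the modular group, with generators $\sigma_2$ and $\sigma_3$, and let $X$ be the symmetric space $SL_3(\R)/SO(3)$. The group $\Isom(X)$ has three conjugacy classes of involutions: elliptic polarities, projective involutions, and hyperbolic polarities. The elliptic polarities are the ones with a unique fixed point. Let $\mathcal R$ be the space of conjugacy classes of representations $\rho:\Gamma\to\Isom(X)$ such that $\rho(\sigma_2)$ is an elliptic polarity and $\rho(\sigma_3)$ has order $3$. Let $\mathcal{DFR}\subset\mathcal R$ consist of the discrete faithful ones.

In [{\bf S0}], Schwartz used Pappus's Theorem to build a $2$-parameter family in $\mathcal{DFR}$. Barbot, Lee, and Val\'erio [{\bf BLV}] deformed these {\it Pappus representations\/} into Anosov representations. Recently Schwartz [{\bf S2}, Theorem 1.1] proved that the component of $\mathcal{DFR}$ containing them, the {\it Barbot component\/}, is a closed half-space with Pappus boundary and Anosov interior. Our main result describes all of $\mathcal{DFR}$. Define
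$$t(\rho)=\tr\rho(\sigma_3\sigma_2\sigma_3\sigma_2).$$

\begin{theorem}\label{main}
A representation $\rho\in\mathcal R$ is discrete and faithful if and only if $t(\rho)\notin(-1,3)$. It is Anosov if and only if $t(\rho)\notin[-1,3]$. The space $\mathcal{DFR}$ has exactly two connected components,
$$\mathcal B=\{t\le-1\},\hskip 30pt \mathcal H=\{t\ge3\}.$$
Each is homeomorphic to $\R^2\times[0,\infty)$, with $\R^2\times(0,\infty)$ corresponding to the Anosov representations. These form the interior of $\mathcal{DFR}$ in $\mathcal R$.
\end{theorem}

The proof does not depend on [{\bf BLV}] or [{\bf S2}], and all the calculations can be done by hand. The Pappus representations have $t=-1$, so a comparison with [{\bf S2}] shows that $\mathcal B$ is the Barbot component and that $\{t=-1\}$ is exactly the Pappus family. The set $\mathcal H$ is the Goldman--Hitchin component mentioned in [{\bf S1}], and the Anosov property there is an instance of the positivity of Fock and Goncharov [{\bf FG}]. The new content of Theorem \ref{main} is the trace criterion, together with the fact that there are no further components.

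Next we drop the hypothesis on the involution. When $\rho(\sigma_2)$ is a projective involution, $\rho$ takes values in $SL_3(\R)$. In this case we set
$$u=\tr\rho(\sigma_2\sigma_3),\hskip 20pt v=\tr\rho(\sigma_2\sigma_3^{-1}),$$
$$D=u^2v^2-4u^3-4v^3+18uv-27.$$
Here $D$ is the discriminant of the characteristic polynomial of $\rho(\sigma_2\sigma_3)$.

\begin{theorem}\label{linear}
Let $\rho:\Gamma\to SL_3(\R)$ be nontrivial on both generators.
\begin{enumerate}
\item $\rho$ is Anosov if and only if $D>0$ and $uv\notin[0,4]$.
\item When $D\ge0$, $\rho$ is discrete and faithful if and only if $uv\notin(0,4)$.
\item $\rho$ is Anosov if and only if all representations in some neighborhood of $\rho$ are discrete and faithful.
\end{enumerate}
\end{theorem}

It follows that the discrete faithful representations with $D<0$ form a nowhere dense set. We do not know whether this set is empty.

The closest precedent for Statement 1 is the classification, by Lee, Lee, and Stecker [{\bf LLS}], of the Anosov representations of compact triangle reflection groups in $SL_3(\R)$. Statement 3 answers, for the modular group, a question of Potrie and Kassel that is discussed in [{\bf CLP}]. The regions $u,v>0$ and $u,v<0$ in Statement 1 belong to the classical theories of [{\bf FG}] and [{\bf V}], and the locus $uv=0$ is related to work of Kim and Lee described in [{\bf LLS}, \S1.2]. The main new case is $uv<0$.

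These two theorems suggest that finitely many trace inequalities might describe all the discrete faithful representations of $\Gamma$ in $\Isom(X)$. This is false.

\begin{theorem}\label{wild}
The space of conjugacy classes of discrete faithful representations $\Gamma\to\Isom(X)$ which send $\sigma_2$ to a hyperbolic polarity has infinitely many connected components that contain Anosov representations. In particular, the discrete faithful representations do not form a semialgebraic subset of ${\rm Hom}(\Gamma,\Isom(X))$.
\end{theorem}

One should compare [{\bf ABY}], where Avila, Bochi, and Yoccoz find infinitely many components of uniformly hyperbolic semigroups in $SL_2(\R)$.

The main idea behind Theorem \ref{main} is to use the inner product supplied by the polarity. If $t\notin(-1,3)$ then $\rho(\sigma_3)$ is anti-triangular in some orthonormal basis. This normal form is closely related to the prisms and shears of [{\bf S1}]. It lets us replace the nested boxes of [{\bf S0}] and [{\bf BLV}] with positive matrices.

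Here is the plan.
\begin{itemize}
\item In \S2 we collect some tests for discreteness and for the Anosov property.
\item In \S3 we find the normal form and the topology of $\mathcal B$ and $\mathcal H$.
\item In \S4 we prove Theorem \ref{main}.
\item In \S5 we prove Theorem \ref{linear}.
\item In \S6 we prove Theorem \ref{wild}.
\end{itemize}

\section{Geometric Preliminaries}

\subsection{Involutions}

We have $\Isom(X)=SL_3(\R)\rtimes\langle\Delta\rangle$, where $\Delta^2=I$ and $\Delta M\Delta=M^{-T}$, the inverse transpose. The elements outside $SL_3(\R)$ are called {\it dualities\/}.

A {\it projective involution\/} is a conjugate of $\diag(1,-1,-1)$. Every other involution is a {\it polarity\/}. A polarity comes from an invertible symmetric matrix $Q$, defined up to scale, and conjugation by it is the map
\begin{equation}\label{adj}
M\mapsto (M^*)^{-1},\hskip 30pt M^*=Q^{-1}M^TQ.
\end{equation}
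The polarity is {\it elliptic\/} if $Q$ is definite and {\it hyperbolic\/} otherwise.

Let $\Gamma_0\cong\Z/3*\Z/3$ be the index $2$ subgroup of $\Gamma$ generated by $\sigma_3$ and $\sigma_2\sigma_3\sigma_2$. For any representation $\rho$ we write
$$A=\rho(\sigma_3),\hskip 30pt B=\rho(\sigma_2\sigma_3\sigma_2).$$
These elements lie in $SL_3(\R)$. We call the four matrices $A^{\pm1}B^{\pm1}$ the {\it syllables\/} of $\rho$.

\begin{lemma}\label{gap}
Suppose that $\gamma=\eta^2$ where $\rho(\eta)$ is a duality, or that $\gamma$ is a product of two involutions of $\Gamma$ whose images are projective involutions. Then the eigenvalues of $\rho(\gamma)$ have the form $\lambda,1,1/\lambda$. If $\rho$ is discrete and faithful then $\tr\rho(\gamma)\notin(-1,3)$.
\end{lemma}

\startproof
The matrix $(M\Delta)^2=MM^{-T}$ has the eigenvalue $1$ because $M-M^T$ is singular. A product of two projective involutions has the eigenvalue $1$ because their $(-1)$-eigenplanes intersect. This gives the first claim. If the trace lies in $(-1,3)$ then $\lambda$ is a non-real unit complex number, and $\rho(\gamma)$ is conjugate to a nontrivial rotation. But $\gamma$ is either trivial or of infinite order, so $\rho$ cannot be discrete and faithful.
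\endproof

\subsection{Anosov Representations}

Let $s_1\ge s_2\ge s_3$ denote the singular values of a matrix. We call $\rho$ {\it Anosov\/} if there are $C,c>0$ such that
$$\frac{s_2(\rho(\gamma))}{s_1(\rho(\gamma))}\le Ce^{-c|\gamma|}\hskip 20pt\mbox{for all }\gamma\in\Gamma_0.$$
Here $|\gamma|$ is the word length. By [{\bf KLP}] and [{\bf BPS}] this agrees with the usual definition. An Anosov representation is discrete with finite kernel. It is therefore faithful, because $\Gamma$ has no nontrivial finite normal subgroup. If $\gamma\in\Gamma_0$ has infinite order, then the inequality for the powers $\gamma^{\pm n}$ shows that the eigenvalues of $\rho(\gamma)$ have distinct moduli.

We give the projective plane $\P$ its round metric, and we let $d_xW$ denote the derivative at $x\in\P$ of the projective map defined by a matrix $W$.

\begin{lemma}\label{contract}
Suppose there are $x\in\P$ and $C,c>0$ such that $\|d_xW\|\le Ce^{-ck}$ whenever $W$ is a product of $k$ syllables. Then $\rho$ is Anosov.
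\end{lemma}

\startproof
Represent $x$ by a unit vector and let $\pi$ be orthogonal projection onto $(Wx)^\perp$. Since $\pi W$ kills $x$, we have $\|d_xW\|=\|\pi W\|/\|Wx\|$. The plane spanned by the two most expanded singular directions of $W$ contains a unit vector $y$ with $Wy\perp Wx$. Hence $\|\pi W\|\ge s_2(W)$, and $\|d_xW\|\ge s_2(W)/s_1(W)$. Finally, a reduced word in $A$ and $B$ becomes a product of syllables when we delete at most one letter from each end. This changes $s_2/s_1$ by a bounded factor.
\endproof

A {\it proper cone\/} is a closed convex cone which has nonempty interior and contains no line. We call a matrix or vector {\it positive\/} if all its entries are positive.

\begin{lemma}\label{cone}
Suppose that $\Omega\subset\R^3$ is a proper cone and each syllable maps $\Omega-\{0\}$ into the interior of $\Omega$ or of $-\Omega$. Then $\rho$ is Anosov. In particular, $\rho$ is Anosov if there is a basis in which every syllable is positive up to sign.
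\end{lemma}

\startproof
Each syllable maps the convex set $\P(\Omega)$ into a compact subset of its interior. By Birkhoff's theorem [{\bf Bir}], such a map contracts the Hilbert metric by a definite factor. On compact subsets of the interior, the Hilbert metric is comparable to the round one. So Lemma \ref{contract} applies to any interior point.
\endproof

The next result is the well known Chuckrow theorem; see [{\bf GM}]. We include the short proof for $\Gamma$.

\begin{lemma}\label{closed}
A limit of discrete faithful representations of $\Gamma$ is discrete and faithful.
\end{lemma}

\startproof
By the Zassenhaus Lemma, there is an open neighborhood $O$ of $I$ in $SL_3(\R)$ whose intersection with any discrete subgroup generates a nilpotent group. Suppose that $\rho_n\to\rho$, where the $\rho_n$ are discrete and faithful and $\rho$ is not. Then there is some $\gamma\ne1$ such that $\rho$ maps $\gamma$, $\sigma_2\gamma\sigma_2$, and $\sigma_3\gamma\sigma_3^{-1}$ into $O$. The same holds for $\rho_n$ when $n$ is large. So these three elements generate a nilpotent subgroup of $\Gamma=PSL_2(\Z)$, and hence have the same fixed points in the closed hyperbolic plane. But then $\Gamma$ preserves a set of one or two points, which is false.
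\endproof

\section{The Representation Space}

\subsection{The Normal Form}

In this section and the next we normalize so that $\rho(\sigma_2)=\Delta$. A representation is then just a matrix $A$ with characteristic polynomial $s^3-1$, and
$$B=A^{-T},\hskip 30pt t=\tr(AB).$$
The centralizer of $\Delta$ is $SO(3)\times\langle\Delta\rangle$. Thus $\mathcal R$ is the quotient of the set of these matrices by the compact group generated by orthogonal conjugation and the map $A\mapsto A^{-T}$.

We say that $A$ is in {\it normal form\/} if $A_{23}=A_{32}=A_{33}=0$ and $A_{13}\ge|A_{31}|$. Computing the characteristic polynomial, we see that the normal forms are the matrices
\begin{equation}\label{normal}
A=\begin{bmatrix}-\mu&\alpha&\beta\\ \alpha'&\mu&0\\ \beta'&0&0\end{bmatrix},
\hskip 20pt \mu\beta\beta'=-1,\hskip 20pt \alpha\alpha'=\frac1\mu-\mu^2,
\end{equation}
with $\beta\ge|\beta'|$. The inverse is
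\begin{equation}\label{inverse}
A^{-1}=\begin{bmatrix}0&0&1/\beta'\\ 0&1/\mu&\alpha'\beta\\ 1/\beta&\alpha\beta'&-1/\mu\end{bmatrix}.
\end{equation}
The matrix $BA$ is lower triangular, and $AB$ is upper triangular with diagonal $(\lambda,1,1/\lambda)$, where $\lambda=\beta/\beta'$. Hence $t\le-1$ when $\mu>0$ and $t\ge3$ when $\mu<0$.

\begin{lemma}\label{form}
If $t\notin(-1,3)$ then $A$ is orthogonally conjugate to a normal form. This normal form is unique up to $(\alpha,\alpha')\mapsto(-\alpha,-\alpha')$.
\end{lemma}

\startproof
By Lemma \ref{gap}, the eigenvalues of $AB$ are $\lambda,1,1/\lambda$, where $\lambda$ is the unique real solution of $1+\lambda+1/\lambda=t$ with $|\lambda|\ge1$. So there is a unit vector $x$ with $Ax=\lambda A^Tx$.

We claim that $x\cdot Ax=0$. For $\lambda\ne1$ this follows from $x\cdot Ax=\lambda\,x\cdot Ax$. Suppose that $\lambda=1$. Since $A$ has non-real eigenvalues, $A-A^T$ is a nonzero antisymmetric matrix. Its adjugate is therefore a nonzero multiple of $xx^T$. So the derivative of $\det(A-sA^T)$ at $s=1$ is a nonzero multiple of $x\cdot Ax$. But $\det(A-sA^T)=(1-s)^3$. This proves the claim.

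Now take an orthonormal basis with $e_3=x$ and $e_1=Ax/\|Ax\|$. In this basis $A$ is in normal form.

Conversely, every orthonormal basis giving a normal form arises in this way. Moreover, $\ker(A-\lambda A^T)$ is a line. For $|\lambda|>1$ this holds because $\lambda$ is a simple eigenvalue, and for $\lambda=1$ we saw it above. For $\lambda=-1$, the upper left $2\times2$ minor of $A+A^T$ is $-4\mu^2-(\alpha+\alpha')^2\ne0$. So we can only change the basis by negating $e_2$, or by negating $e_1$ and $e_3$ together. Each of these moves negates $(\alpha,\alpha')$ and fixes the other entries.
\endproof

\subsection{The Two Half-Spaces}

\begin{lemma}\label{top}
The sets $\mathcal B$ and $\mathcal H$ are each homeomorphic to $\R^2\times[0,\infty)$, with $\R^2\times\{0\}$ corresponding to $t=-1$ and to $t=3$ respectively.
\end{lemma}

\startproof
Write $|\lambda|=k^2$ with $k\ge1$. To put $A^{-T}$ in normal form, we transpose Equation \ref{inverse}, swap $e_1$ with $e_3$, and negate $e_3$ if necessary. So the map $A\mapsto A^{-T}$ preserves $k$ and acts by
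\begin{equation}\label{dual}
(\mu,\alpha,\alpha')\mapsto(1/\mu,\ \alpha'\beta,\ \alpha\beta').
\end{equation}

Suppose that $\mu>0$. Then $\beta=k/\sqrt\mu$ and $\beta'=-1/(k\sqrt\mu)$. Define
$$\zeta=\mu^{-1/4}\big(k^{-1/2}\alpha+ik^{1/2}\alpha'\big).$$
The last relation in Equation \ref{normal} says that ${\rm Re}(\zeta)\,{\rm Im}(\zeta)=\mu^{-3/2}-\mu^{3/2}$. The right side is a homeomorphism from $(0,\infty)$ to $\R$. Hence $(\zeta,k)$ identifies the set of normal forms having $\mu>0$ with $\C\times[1,\infty)$. Equation \ref{dual} becomes $\zeta\mapsto-i\zeta$, and the sign change in Lemma \ref{form} is the square of this map.

Suppose that $\mu<0$. Then $\alpha\alpha'<0$, and we use up the sign change by requiring that $\alpha<0<\alpha'$. Define
$$\zeta=\log|\mu|+i\log\frac{|\alpha|}{k|\alpha'|}.$$
Again $(\zeta,k)$ identifies our set of normal forms with $\C\times[1,\infty)$. This time Equation \ref{dual} becomes $\zeta\mapsto-\zeta$.

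In both cases our normal forms make up a closed set of matrices. The projection to $\mathcal R$ is a closed map, because we are dividing by a compact group. So each of $\mathcal B$ and $\mathcal H$ is homeomorphic to $(\C/F)\times[1,\infty)$ for a finite rotation group $F$. The quotient $\C/F$ is a plane.
\endproof

\begin{lemma}\label{edge}
Every $\rho\in\mathcal R$ with $t\in\{-1,3\}$ is a limit of representations with $t\in(-1,3)$.
\end{lemma}

\startproof
Take $A$ in normal form. If we replace $A$ by $e^{sN}Ae^{-sN}$, with $N$ symmetric, then the derivative of $t$ at $s=0$ is $2\tr(N(AB-BA))$. It suffices to make this nonzero. Since $AB$ is upper triangular and $BA$ is lower triangular, we just need $(AB)_{ij}\ne(BA)_{ji}$ for some $i<j$. When $t=-1$ we have $\beta'=-\beta$ and $\mu>0$, and
$$(AB)_{13}-(BA)_{31}=-2\mu/\beta-2\beta/\mu-\beta(\alpha^2+\alpha'^2)<0.$$
When $t=3$ we have $\beta'=\beta$ and $\mu<0$, and
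$$(AB)_{23}-(BA)_{32}=(\alpha'-\alpha)(1/\beta-\mu\beta).$$
This is nonzero because $\alpha\alpha'<0$.
\endproof

\section{Proof of the Main Theorem}

\subsection{Tilting}

Our syllables will first appear as non-negative matrices with a few zeros. Here we show how to remove the zeros by tilting the basis.

\begin{lemma}\label{tilt}
Consider $n\times n$ matrices
$$P=\begin{bmatrix}P_0&p\\0&a\end{bmatrix},\hskip 30pt Q=\begin{bmatrix}Q_0&0\\q^T&b\end{bmatrix},$$
where $a,b$ are scalars and $P_0,Q_0,p,q,a,b$ are positive. Suppose that the spectral radius of $P_0$ exceeds $a$ and that of $Q_0$ exceeds $b$. Then there are matrices $E$ arbitrarily near $I$ such that $E^{-1}PE$ and $E^{-1}QE$ are positive.
\end{lemma}

\startproof
By the Perron--Frobenius Theorem there are positive vectors $\eta,\xi$ with $\eta^TP_0=a'\eta^T$ and $Q_0\xi=b'\xi$, where $a'>a$ and $b'>b$. Let
$$E=I+\epsilon\begin{bmatrix}0&\xi\\-\eta^T&0\end{bmatrix}.$$
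The lower left block of $E^{-1}PE$ is $\epsilon(a'-a)\eta^T+O(\epsilon^2)$. The upper right block of $E^{-1}QE$ is $\epsilon(b'-b)\xi+O(\epsilon^2)$. For small $\epsilon>0$ these blocks are positive, and the other entries stay positive.
\endproof

\begin{corollary}\label{tilt2}
Let $P$ be an upper triangular and $Q$ a lower triangular $3\times3$ matrix. Suppose that each has six positive entries and a strictly decreasing diagonal. Then the conclusion of Lemma \ref{tilt} holds.
\end{corollary}

\startproof
Apply Lemma \ref{tilt} to the upper left $2\times2$ blocks, getting some $E_0$ very near the identity. After we conjugate by $E_0\oplus1$, the matrices satisfy the hypotheses of Lemma \ref{tilt} for $n=3$.
\endproof

Suppose that $K$ is orthogonal, $U=AK$, and $V=\pm A^{-1}K$. We have $A^iB^j=(A^iK)(A^{-j}K)^T$. So, up to sign, the syllables are
\begin{equation}\label{syl}
UV^T,\hskip 20pt VU^T,\hskip 20pt UU^T,\hskip 20pt VV^T.
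\end{equation}

\subsection{The Hitchin Side}\label{hit}

\begin{lemma}\label{hitchin}
If $t>3$ then $\rho$ is Anosov.
\end{lemma}

\startproof
Take the normal form with $\alpha<0<\alpha'$. We have $\mu<0$ and $\beta>\beta'>0$. Let $K$ be the matrix with columns $e_3,-e_2,e_1$. Then $U=AK$ and $V=A^{-1}K$ are given by
\begin{equation}\label{UV}
U=\begin{bmatrix}\beta&-\alpha&-\mu\\0&-\mu&\alpha'\\0&0&\beta'\end{bmatrix},\hskip 20pt
V=\begin{bmatrix}1/\beta'&0&0\\ \alpha'\beta&-1/\mu&0\\-1/\mu&-\alpha\beta'&1/\beta\end{bmatrix}.
\end{equation}
All the nonzero entries are positive. Hence $UU^T$ and $VV^T$ are positive. The matrix $UV^T$ and its transpose $VU^T$ have diagonal $(\lambda,1,1/\lambda)$ with $\lambda>1$, so Corollary \ref{tilt2} applies to them. A small change of basis therefore makes all four matrices in Equation \ref{syl} positive. Now use Lemma \ref{cone}.
\endproof

\subsection{The Barbot Side}

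\begin{lemma}\label{barbot}
If $t<-1$ then $\rho$ is Anosov.
\end{lemma}

\startproof
Take the normal form. We have $\mu=r^2$ with $r>0$, and $\beta=k/r$ and $\beta'=-1/(kr)$ with $k>1$. Let $K$ be the matrix with columns $e_3,e_2,-e_1$. Then $U=AK$ and $V=-A^{-1}K$ have the block forms
$$U=\begin{bmatrix}U_1S&p\\0&1/(kr)\end{bmatrix},\hskip 20pt
V=\begin{bmatrix}V_1S&0\\(Sq)^T/k&r/k\end{bmatrix},$$
where $S=\diag(k,1)$ and
$$U_1=\begin{bmatrix}1/r&\alpha\\0&\mu\end{bmatrix},\hskip 10pt
V_1=\begin{bmatrix}r&0\\-\alpha'/r&-1/\mu\end{bmatrix},\hskip 10pt
p=\begin{bmatrix}\mu\\-\alpha'\end{bmatrix},\hskip 10pt
q=\begin{bmatrix}1/\mu\\ \alpha/r\end{bmatrix}.$$

\noindent{\bf Two Quadrants:\/} We introduce the quadratic forms
$$f_1(x,y)=x^2-\frac{\alpha+\alpha'}{\mu}\,xy-y^2,\hskip 20pt f_2(x,y)=x^2+r(\alpha-\alpha')\,xy-y^2.$$
Expanding, and using $\alpha\alpha'=1/\mu-\mu^2$, we find that
\begin{equation}\label{key}
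f_1\circ U_1=\frac{f_2}{\mu},\hskip 15pt f_1\circ V_1=\frac{f_2}{\mu^2},\hskip 15pt f_1(p)=\frac1\mu,\hskip 15pt f_2(q)=\mu.
\end{equation}
Each $f_j$ is traceless, so it vanishes on two perpendicular lines. Also, $f_j$ is positive at $(1,0)$ and negative at $(0,1)$. Hence
$$I_j=\{(x,y):\ f_j(x,y)\ge0,\ x\ge0\}$$
is a right-angled sector with $(1,0)$ in its interior.

By Equation \ref{key}, each of $U_1$ and $V_1$ maps $I_2$ onto $\pm I_1$. Looking at the image of $(1,0)$, we see that both signs are $+$. Equation \ref{key} also shows that $p$ is interior to $I_1$ and $q$ is interior to $I_2$. Finally, $S$ divides slopes by $k>1$, so it maps $I_2-\{0\}$ into the interior of $I_2$.
\newline

\noindent{\bf Positivity:\/} Let $E_j$ be the rotation about $e_3$ which carries the positive quadrant of the $(e_1,e_2)$-plane to $I_j$. The facts just listed give the sign patterns
$$\widehat U=E_1^TUE_2=\begin{bmatrix}+&+&+\\+&+&+\\0&0&+\end{bmatrix},\hskip 15pt
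\widehat V=E_1^TVE_2=\begin{bmatrix}+&+&0\\+&+&0\\+&+&+\end{bmatrix}.$$
Putting hats on the letters in Equation \ref{syl} conjugates all four matrices by $E_1$. The matrices $\widehat U\widehat U^T$ and $\widehat V\widehat V^T$ are positive. The matrix $P=\widehat U\widehat V^T$ has the same sign pattern as $\widehat U$, and its corner entry is $k^{-2}$. Since $UV^T$ is triangular with diagonal $(k^2,-1,k^{-2})$, the upper left block of $P$ has spectral radius $k^2$. So Lemma \ref{tilt} applies to $P$ and $Q=P^T$. A small change of basis makes all four matrices positive, and Lemma \ref{cone} finishes the proof.
\endproof

\subsection{The End of the Proof}

If $t\in(-1,3)$ then $\rho\notin\mathcal{DFR}$, by Lemma \ref{gap}. If $t\notin[-1,3]$ then $\rho$ is Anosov, by Lemmas \ref{hitchin} and \ref{barbot}.

Suppose that $t\in\{-1,3\}$. By Lemma \ref{top}, $\rho$ is a limit of Anosov representations. So $\rho\in\mathcal{DFR}$, by Lemma \ref{closed}. It is not Anosov, because all the eigenvalues of $AB$ have modulus $1$. It is not interior to $\mathcal{DFR}$, by Lemma \ref{edge}.

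Thus $\mathcal{DFR}$ is the union of the disjoint closed sets $\mathcal B$ and $\mathcal H$, and Lemma \ref{top} gives their topology. This proves Theorem \ref{main}.

\section{Projective Involutions}

\subsection{Trace Coordinates}

Let $\rho$ be as in Theorem \ref{linear}, and write $a=\rho(\sigma_2)$ and $b=\rho(\sigma_3)$. We have $a=-I+p\phi$, where $p$ is a vector and $\phi$ is a linear functional with $\phi(p)=2$. Since $\tr b^{\pm1}=0$, we get
$$u=\phi(bp),\hskip 30pt v=\phi(b^{-1}p).$$
The characteristic polynomial of $ab$ is
$$\chi(s)=s^3-us^2+vs-1.$$
For any invertible matrix $h$, we have
\begin{equation}\label{comm}
\tr(a\,hah^{-1})=\phi(hp)\,\phi(h^{-1}p)-1.
\end{equation}
In particular, $\tr(a\,bab^{-1})=uv-1$.

Substituting $a=-I+p\phi$ into any word and expanding, we see that $(u,v)$ determines the character of $\rho$, and hence its semisimplification. A representation is Anosov if and only if its semisimplification is Anosov [{\bf GGKW}]. So the Anosov property depends only on $(u,v)$.

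\begin{lemma}\label{open}
The map $\rho\mapsto(u,v)\in\R^2$ is open.
\end{lemma}

\startproof
We keep $b$ fixed. Identify $\R^3$ with $\R\oplus\C$ so that $b(s,z)=(s,\omega z)$, where $\omega=e^{2\pi i/3}$. Write $p=(s_1,z_1)$ and $\phi(s,z)=s_2s+{\rm Re}(z_2z)$. Then $\phi(b^jp)=s_1s_2+{\rm Re}(\omega^jz_1z_2)$. So $(\phi(p),u,v)$ is the image of $(s_1s_2,z_1z_2)$ under a linear isomorphism. The multiplication maps $\R^2\to\R$ and $\C^2\to\C$ are open. Hence we can realize any triple $(2,u',v')$ close enough to $(2,u,v)$ by a small change of $(p,\phi)$.
\endproof

\subsection{The Anosov Regions}

Here we prove Statement 1. If $\rho$ is Anosov then $(ab)^2$ and $a\,bab^{-1}$ each have eigenvalues of distinct moduli. The first fact gives $D>0$. By Lemma \ref{gap}, the second gives $uv-1\notin[-1,3]$.

For the converse, suppose that $D>0$ and $uv\notin[0,4]$. It suffices to find one Anosov representation with the given $(u,v)$. The automorphism $\sigma_3\mapsto\sigma_3^{-1}$ swaps $u$ and $v$, so there are three cases.
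\newline

\noindent{\bf Case 1:\/} Suppose that $u,v>0$. Then $\chi$ has no roots in $(-\infty,0]$, so its roots are $\lambda_1>\lambda_2>\lambda_3>0$. Let $b$ be a matrix as in Equation \ref{normal}, with $(\beta,-\mu,\beta')=(\lambda_1,\lambda_2,\lambda_3)$ and $\alpha<0<\alpha'$. Let $a$ be the matrix $K$ from \S\ref{hit}, which is a projective involution. Then $ba=U$ and $b^{-1}a=V$, as in Equation \ref{UV}, and these have traces $u$ and $v$. The syllables are $U^2,UV,VU,V^2$. The middle two are positive, and Corollary \ref{tilt2} applies to the other two. By Lemma \ref{cone}, this representation is Anosov.
\newline

In the remaining cases we take
$$a(x,y,z)=(x,\ ux-y,\ vx-z),\hskip 20pt b(x,y,z)=(y,z,x).$$
The matrices $L=ab$ and $R=ab^{-1}$ are
$$L(x,y,z)=(y,\ uy-z,\ vy-x),\hskip 15pt R(x,y,z)=(z,\ uz-x,\ vz-y).$$
They have traces $u$ and $v$. After conjugation by $a$, the syllables are $L^2,LR,RL,R^2$.
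\newline

\noindent{\bf Case 2:\/} Suppose that $u,v<0$, so that $uv>4$. In the affine coordinates $(\xi,\eta)=(-y/x,-z/x)$ we have
$$L(\xi,\eta)=\Big(|u|+\frac\eta\xi,\ |v|-\frac1\xi\Big),\hskip 15pt
R(\xi,\eta)=\Big(|u|-\frac1\eta,\ |v|+\frac\xi\eta\Big).$$
Consider the rectangle
$$\big[\,|u|/2,\ M\sqrt{|v|}\,\big]\times\big[\,|v|/2,\ M\sqrt{|u|}\,\big].$$
On it we have $1/\xi<|v|/2$ and $\eta/\xi\le\kappa M\sqrt{|v|}$, where $\kappa=2/\sqrt{uv}<1$. So, for large $M$, the map $L$ sends the rectangle into its interior. By symmetry, so does $R$. Lemma \ref{cone} applies to the cone over the rectangle.
\newline

\noindent{\bf Case 3:\/} Suppose that $u>0$ and $v=-w<0$. We change the sign of the coordinate $z$, and we replace $R$ by $-R$. This gives
$$L(x,y,z)=(y,\ uy+z,\ wy+x),\hskip 15pt R(x,y,z)=(z,\ uz+x,\ wz-y).$$
By Descartes' rule, $\chi$ has exactly one positive root. So the polynomial
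$$\psi(s)=-s^3\chi(-1/s)=s^3-ws^2+us+1$$
has roots $m_1>m_2>0>-m_3$, with $m_1m_2m_3=1$. From the relation $m_1m_2-m_3(m_1+m_2)=u>0$ we get $m_3<m_2$. Hence $m_1>1$. Also, $w=m_1+m_2-m_3<2m_1$. Choose $m$ slightly less than $m_1$ and put $e=-\psi(m)$. Then
\begin{equation}\label{choice}
m>1,\hskip 20pt 2m>w,\hskip 20pt 0<e<(m^4-m)u.
\end{equation}
Define the linear functionals
$$F=m^2z-my-x,\hskip 30pt G=m^2y+mx-z,$$
and let $\Omega=\{x,y,F,G\ge0\}$. This is a proper cone. Its interior contains $(1,1,z)$ when $(m+1)/m^2<z<m^2+m$. Using $e=wm^2-m^3-um-1$, we compute
\begin{align*}
F\circ L&=mG+ey,& G\circ L&=F+(m^2u+2m-w)y,\\
F\circ R&=mF+ez,& m^2\,G\circ R&=G+(m^4-m)x+\big((m^4-m)u-e\big)z.
\end{align*}
All the coefficients are positive, by Equation \ref{choice}. On $\Omega-\{0\}$ we have $m^2z=F+my+x>0$. Hence $L$ and $R$ map $\Omega-\{0\}$ into the part of $\Omega$ where $y,z>0$, and they map this part into the interior of $\Omega$. So each of $L^2,LR,RL,R^2$ maps $\Omega-\{0\}$ into the interior, and Lemma \ref{cone} applies. This proves Statement 1.

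\subsection{The Boundary}

Now we prove Statement 2. If $uv\in(0,4)$ then $\rho$ is not discrete and faithful, by Lemma \ref{gap} and Equation \ref{comm}. Suppose that $D\ge0$ and $uv\notin(0,4)$. By Lemmas \ref{open} and \ref{closed}, it is enough to approximate $(u,v)$ by pairs satisfying the conditions of Statement 1.

If $u,v>0$ then the roots of $\chi$ are positive, so $uv\ge9$, and we just separate the roots. If $u,v<0$ then $uv\ge4$ forces $D>0$, and we decrease $u$ slightly. By symmetry, the remaining case is $u\ge0\ge v$. Here the roots of $\chi$ are real and only one is positive, so $\chi$ has a negative root $s_0$. Decreasing $v$ slightly makes $\chi(s_0)>0$, and this persists when we increase $u$ by a much smaller amount. Now $uv<0$. Since $\chi(0)<0$, the new polynomial has three distinct real roots. This proves Statement 2.

\subsection{Complex Eigenvalues}

One direction of Statement 3 follows from Statement 1. For the other, suppose that $\rho$ is not Anosov. Then $(u,v)$ is a limit of pairs with $uv\in(0,4)$ or with $D<0$. We have already seen that pairs of the first kind are never discrete and faithful. By Lemma \ref{open}, the next result completes the proof of Theorem \ref{linear}.

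\begin{lemma}
There is a dense subset of $\{D<0\}\subset\R^2$ over which no representation is discrete and faithful.
\end{lemma}

\startproof
Let $g=ab$, and write its eigenvalues as $\lambda_0=r^{-2}$ and $\lambda_{\pm}=re^{\pm i\theta}$. Every nonempty open subset of $\{D<0\}$ contains an arc along which $r\ne1$ is constant and $\theta$ runs over a nontrivial compact interval $J\subset(0,\pi)$. We work on this arc.

Let $f_n=\phi(g^np)$. Then $f_n=\sum c_j\lambda_j^n$ for all $n\in\Z$, for some constants $c_j$. Since $b=ag=-g+p\phi g$, we have
$$s^3+1=\det(s+b)=\chi(s)\Big(1+\phi\big(g(s-g)^{-1}p\big)\Big).$$
Dividing by $\chi$ and taking residues, we get
$$c_j=\frac{\lambda_j^3+1}{\lambda_j\chi'(\lambda_j)}.$$
These are continuous functions of $\theta$. They never vanish, because $|\lambda_j|\ne1$. Let $n\to+\infty$ if $r>1$ and $n\to-\infty$ if $r<1$. Uniformly on $J$, we have
$$r^{-3n}f_nf_{-n}=2c_0\,{\rm Re}(c_+e^{in\theta})+o(1).$$
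So, for large $|n|$, the function $f_nf_{-n}$ takes both signs on $J$. It therefore takes a value in $(0,4)$. At such a parameter, Equation \ref{comm} gives $\tr(a\,g^nag^{-n})\in(-1,3)$, and Lemma \ref{gap} applies.
\endproof

\section{Hyperbolic Polarities}

\subsection{A Degenerating Family}

Fix a transcendental number $\epsilon\in(0,1/10)$. For $d\ge0$ define
$$Q=\diag(\epsilon^2,-2\epsilon,2),\hskip 30pt
A_d=\begin{bmatrix}0&1&1\\-d&0&1\\d&0&0\end{bmatrix}.$$
We have $A_d^3=dI$ and $\det A_d=d$. For $d>0$, let $\rho_{\epsilon,d}$ be the representation which sends $\sigma_3$ to $A=d^{-1/3}A_d$ and sends $\sigma_2$ to the hyperbolic polarity defined by $Q$.

Write $C=B^{-1}$. The syllables are $A^iC^j$ for $i,j\in\{1,2\}$, and $C=A^*$ by Equation \ref{adj}. As $d\to0$ we have $A_d\to N$ and $A_d^*\to-(\epsilon/2)M$, where
$$N=\begin{bmatrix}0&1&1\\0&0&1\\0&0&0\end{bmatrix},\hskip 30pt
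M=\begin{bmatrix}0&0&0\\1&0&0\\-\epsilon&2&0\end{bmatrix}.$$
After rescaling, the syllables converge to the singular matrices $N^iM^j$. These send $(x,y,z)$ to the following vectors:
\begin{equation}\label{sing}
\begin{array}{rlcrl}
NM:&(H(x,y),0),&&NM^2:&(2x,2x,0),\\[3pt]
N^2M:&(2y-\epsilon x,0,0),&&N^2M^2:&(2x,0,0).
\end{array}
\end{equation}
Here
$$H=\begin{bmatrix}1-\epsilon&2\\-\epsilon&2\end{bmatrix}.$$
This matrix has determinant $2$ and trace $3-\epsilon>2\sqrt2$. So it has eigenvalues $\lambda_+>\lambda_->0$.

\begin{lemma}\label{small}
The representation $\rho_{\epsilon,d}$ is Anosov for all sufficiently small $d>0$.
\end{lemma}

\startproof
We let $H$ act on the line $z=0$ in $\P$. Neither $(1,0)$ nor $(1,1)$ is an eigenvector of $H$, so their forward orbits converge to the attracting fixed point. Let $\Lambda$ be the union of these two orbits and the attracting fixed point. This is a compact set which misses the repelling fixed point.

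We claim that $x$ and $2y-\epsilon x$ do not vanish on $\Lambda$. Their values on $H^k(1,0)$ and $H^k(1,1)$ are integer polynomials in $\epsilon$. These polynomials are positive at $\epsilon=-1$, so they do not vanish at a transcendental number. At the fixed point, note that an eigenvector $(x,y)$ of $H$ has $xy\ne0$, and that $2y-\epsilon x=\lambda_+y$. This proves the claim.

Thus the four projective maps in Equation \ref{sing} are defined near $\Lambda$, and they send $\Lambda$ into itself. Three of them are constant. The powers of the remaining one, $NM$, have derivatives which tend to $0$ uniformly on $\Lambda$. So there is some $\ell$ such that every composition of $\ell$ of the four maps has derivative of norm less than $1/2$ on $\Lambda$.

The same bound holds on the closed $\delta$-neighborhood $\Lambda_\delta$, for some $\delta>0$. So these compositions map $\Lambda_\delta$ into $\Lambda_{\delta/2}$. As $d\to0$, the products of $\ell$ syllables converge to these compositions in the $C^1$ topology on $\Lambda_\delta$. Hence, for small $d$, every product of $\ell$ syllables maps $\Lambda_\delta$ into itself with derivative of norm less than $3/4$. By the chain rule, Lemma \ref{contract} applies to any point of $\Lambda$.
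\endproof

\subsection{Counting Sign Changes}

Let $h_k$ be the upper left entry of $H^k$. We have just seen that $h_k\ne0$.

\begin{lemma}\label{first}
There is a least $k=K(\epsilon)$ such that $h_k<0$. Moreover, $K(\epsilon)\to\infty$ as $\epsilon\to0$.
\end{lemma}

\startproof
The characteristic polynomial of $H$ takes the value $2\epsilon>0$ at $h_1=1-\epsilon$. Also, $h_1$ is less than half the trace. Hence $h_1<\lambda_-$. Since $h_0=1$, we have
$$h_k=\frac{(h_1-\lambda_-)\lambda_+^k+(\lambda_+-h_1)\lambda_-^k}{\lambda_+-\lambda_-}.$$
This is negative for large $k$. On the other hand, $H$ is triangular when $\epsilon=0$, so for each fixed $k$ we have $h_k\to1$ as $\epsilon\to0$.
\endproof

For $k\ge1$, let $\eta_k\in\Gamma$ be the word whose image under any $\rho$ is
$$\rho(\eta_k)=(AC)^kA^2C^2A\,\rho(\sigma_2).$$
Conjugation by $\rho(\sigma_2)$ swaps $A$ with $C^2$, and $A^2$ with $C$. Therefore
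$$\rho(\eta_k^2)=(AC)^k\,A^2C^2\,A\,(C^2A^2)^k\,CA\,C^2.$$
Define $\tau_k(\rho)=(-1)^{k+1}\tr\rho(\eta_k^2)$.

\begin{lemma}\label{sign}
Fix $k$ and $\epsilon$. For small $d>0$, the number $\tau_k(\rho_{\epsilon,d})$ has the same sign as $h_k$.
\end{lemma}

\startproof
The total exponent of $C$ in $\rho(\eta_k^2)$ is $3k+5$, which has the parity of $k+1$. So, as $d\to0$, a positive multiple of $\tau_k(\rho_{\epsilon,d})$ converges to
$$\tr\big((NM)^k\,N^2M^2\,N\,(M^2N^2)^k\,MN\,M^2\big).$$
In terms of the matrix units $E_{ij}$, we have $N^2M^2=2E_{11}$, $M^2N^2=2E_{33}$, and $M^2=2E_{31}$. So this trace equals
$$2^{k+2}\,h_k\,N_{13}\,(MN)_{33}=2^{k+2}(2-\epsilon)h_k,$$
which has the sign of $h_k$.
\endproof

Now we prove Theorem \ref{wild}. Let $\mathcal D$ be the space in that theorem. By Lemma \ref{gap}, the matrix $\rho(\eta_k^2)$ has the same trace as its inverse. So $\tau_k$ is invariant under conjugation by all of $\Isom(X)$, and it defines a continuous function on $\mathcal D$. By the same lemma, this function never vanishes. Hence
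$$\kappa(\rho)=\inf\{k\ge1:\ \tau_k(\rho)<0\}$$
is constant on each connected component of $\mathcal D$.

By Lemmas \ref{small} and \ref{sign}, once $d$ is small the representation $\rho_{\epsilon,d}$ is Anosov and has $\kappa=K(\epsilon)$. By Lemma \ref{first}, we get infinitely many values of $\kappa$ as $\epsilon\to0$. So infinitely many components of $\mathcal D$ contain Anosov representations.

The conjugacy class of $\rho(\sigma_2)$ is locally constant on ${\rm Hom}(\Gamma,\Isom(X))$. So the set of all discrete faithful representations also has infinitely many components. A semialgebraic set has only finitely many. This completes the proof.

\section{References}

{\parindent=0pt \parskip=8pt

[{\bf ABY}] A. Avila, J. Bochi, J.-C. Yoccoz, {\it Uniformly hyperbolic finite-valued $SL(2,\R)$-cocycles\/}, Comment. Math. Helv. {\bf 85} (2010)

[{\bf Bir}] G. Birkhoff, {\it Extensions of Jentzsch's theorem\/}, Trans. Amer. Math. Soc. {\bf 85} (1957)

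[{\bf BLV}] T. Barbot, G.-S. Lee, V. P. Val\'erio, {\it Pappus theorem, Schwartz representations and Anosov representations\/}, Ann. Inst. Fourier {\bf 68} (2018)

[{\bf BPS}] J. Bochi, R. Potrie, A. Sambarino, {\it Anosov representations and dominated splittings\/}, J. Eur. Math. Soc. {\bf 21} (2019)

[{\bf CLP}] L. Carvajales, P. Lessa, R. Potrie, {\it Quasi-isometric free group representations into $SL_3(\R)$\/}, arXiv:2411.03509

[{\bf FG}] V. Fock, A. Goncharov, {\it Moduli spaces of convex projective structures on surfaces\/}, Adv. Math. {\bf 208} (2007)

[{\bf GGKW}] F. Gu\'eritaud, O. Guichard, F. Kassel, A. Wienhard, {\it Anosov representations and proper actions\/}, Geom. Topol. {\bf 21} (2017)

[{\bf GM}] W. Goldman, J. Millson, {\it Local rigidity of discrete groups acting on complex hyperbolic space\/}, Invent. Math. {\bf 88} (1987)

[{\bf KLP}] M. Kapovich, B. Leeb, J. Porti, {\it A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings\/}, Geom. Topol. {\bf 22} (2018)

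[{\bf LLS}] G.-S. Lee, J. Lee, F. Stecker, {\it Anosov triangle reflection groups in $SL(3,\R)$\/}, arXiv:2106.11349

[{\bf S0}] R. E. Schwartz, {\it Pappus's Theorem and the Modular Group\/}, Publ. Math. IH\'ES {\bf 78} (1993)

[{\bf S1}] R. E. Schwartz, {\it Patterns of Geodesics, Shearing, and Anosov Representations of the Modular Group\/}, arXiv:2412.18457

[{\bf S2}] R. E. Schwartz, {\it On Pappus and Anosov Representations of the Modular Group\/}, arXiv:2605.15317

[{\bf V}] E. B. Vinberg, {\it Discrete linear groups generated by reflections\/}, Math. USSR Izv. {\bf 5} (1971)

}

\end{document}
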